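\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Transfinite periodic frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GLP}{\mathrm{GLP}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
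\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\maketitle

\begin{abstract}
Beklemishev and Wang proved that the provability logic GLP is complete for the ordinal $\varepsilon_0$ with Icard's topologies and an explicit algebra of periodic sets. We extend their theorem to the logic $\GLP_\Lambda$ with $\Lambda$ modalities, for every ordinal $\Lambda$, countable or not. The new admissible sets impose periodicity on the number of logarithms needed to bring an ordinal below a given bound.

We determine the logic of the resulting frame on every ordinal $\Omega$. It is $\GLP_\Lambda$ exactly when $\Omega$ is at least the hyperexponential $e^{1+\Lambda}1$. Otherwise it is obtained by adding one explicit variable-free axiom.
\end{abstract}

\section{Introduction}

Japaridze's logic $\GLP$ \cite{Jap86} describes an $\omega$-sequence of provability predicates of growing strength. Its use in ordinal analysis \cite{Bek04} led to the logics $\GLP_\Lambda$, which have a modality $[\xi]$ for every ordinal $\xi<\Lambda$. For $\Lambda>1$ they are Kripke incomplete, so one looks for models in which the diamonds are derivative operations of scattered topologies.

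For one modality, Abashidze \cite{Aba85} and Blass \cite{Bla90} showed that the interval topology on $\omega^\omega$ suffices. Its natural polymodal analogue depends on set theory; see \cite{Gol26} for recent results. Beklemishev and Gabelaia \cite{BG13} proved in ZFC that $\GLP$ is topologically complete, using topologies supplied by Zorn's lemma. In contrast, the topologies of Icard \cite{Ica11}, extended to the transfinite by Fern\'andez-Duque and Joosten \cite{FJ13b}, are explicit, but they model only the variable-free fragment. To obtain the full logic from them one must restrict valuations to a suitable algebra of sets. Such a structure is called a general topological frame, or an \emph{ambience}.

Three earlier results are closest to ours. Fern\'andez-Duque \cite{FD14} proved that, for \emph{countable} $\Lambda$, the logic $\GLP_\Lambda$ is complete for the class of provability ambiences on Icard's topologies. Aguilera \cite{Agu23}, building on \cite{AF17}, treated arbitrary $\Lambda$, but his models carry only the finitely many topologies occurring in a given formula. As he points out, inserting the remaining topologies does not give a model of $\GLP_\Lambda$. Finally, Beklemishev and Wang \cite{BW24} found a single explicit algebra that works for $\Lambda=\omega$. They proved that $\GLP$ is the logic of any ordinal $\Omega\geq\varepsilon_0$ with Icard's topologies and the sets that are \emph{$n$-periodic} for some $n<\omega$, and they proved a similar theorem for finitely many modalities.

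In this paper we remove the restrictions on both $\Lambda$ and $\Omega$. We define $\xi$-periodic sets for all ordinals $\xi$, and with them a periodic frame $\fP_\Lambda(\Omega)$. For $\Lambda\leq\omega$ it is the frame of \cite{BW24}. Our main result, Theorem~\ref{main}, states that for all $\Lambda,\Omega>0$ this frame is a model of $\GLP_\Lambda$, and
\[
\Log(\fP_\Lambda(\Omega))=\GLP_\Lambda\iff \Omega\geq e^{1+\Lambda}1 .
\]
Here $e^\xi$ is the $\xi$-th iterate of ordinal exponentiation in the sense of \cite{FJ13a}. For instance, the bound is $\varepsilon_0$ for $\Lambda=\omega$ and the first uncountable ordinal for $\Lambda=\aleph_1$. Below the bound, the logic is axiomatized over $\GLP_\Lambda$ by one variable-free formula. It follows that a periodic frame refutes every formula that is refutable in any provability ambience of the same Cantor--Bendixson rank. The theorem is about general frames; we make no claim of completeness for spaces in which all subsets are admissible.

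The obvious generalization of \cite{BW24} fails already at the modality $[\omega]$ (Proposition~\ref{naive}). An $n$-periodic set imposes periodic conditions on finitely many \emph{terms} of the sequence of iterated logarithms $x,\ell x,\ell^2x,\dots$. We also impose periodic conditions on the \emph{times} at which this sequence passes given bounds. The main work is to show that the enlarged algebra is closed under all the derivatives and satisfies the axioms for all the modalities at once.

Hereditarily periodic sets, and the method of Section~3, come from \cite{BW24}. The reduction to finite trees is due to \cite{Bek10,BG13}. Our partitions at limit levels are related to the constructions of \cite{FD14,AF17}, which also apply a varying number of logarithms in different parts of the space.

Section~2 collects the background. Section~3 treats hereditarily periodic sets. In Section~4 we define $\xi$-periodic sets and prove soundness. Section~5 recalls the finite models, Section~6 maps periodic frames onto them, and Section~7 contains the main theorem and two results on its limits.

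\section{Preliminaries}

\subsection{The logics $\GLP_\Lambda$ and their ambiences}

Let $\Lambda>0$ be an ordinal. $\GLP_\Lambda$ is the least normal modal logic with modalities $[\xi]$, $\xi<\Lambda$, containing the schemata
\[
[\xi]([\xi]\phi\to\phi)\to[\xi]\phi,\qquad [\xi]\phi\to[\zeta]\phi,\qquad \la\xi\ra\phi\to[\zeta]\la\xi\ra\phi,
\]
the last two for $\xi<\zeta<\Lambda$. Here $\la\xi\ra$ stands for $\neg[\xi]\neg$. Thus $\GLP=\GLP_\omega$, and the logic called $\GLP_n$ in \cite{BW24} is our $\GLP_{n+1}$.

A \emph{$\GLP_\Lambda$-ambience} \cite{FD14} is a structure $\cX=(X,(\tau_\xi)_{\xi<\Lambda},\cA)$ such that:
\begin{enumerate}
\item the $\tau_\xi$ form an increasing sequence of scattered topologies on $X$;
\item $\cA$ is a Boolean algebra of subsets of $X$ closed under each $d_\xi$, where $d_\xi A$ is the set of $\tau_\xi$-limit points of $A$;
\item $d_\xi A\in\tau_\zeta$ whenever $A\in\cA$ and $\xi<\zeta<\Lambda$.
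\end{enumerate}
Variables take values in $\cA$, and $\la\xi\ra$ is read as $d_\xi$. The set $\Log(\cX)$ of formulas true everywhere under all such valuations contains $\GLP_\Lambda$.

We say that a set is \emph{constant} on $V$ if it contains $V$ or is disjoint from $V$.

\subsection{Hyperexponentials and hyperlogarithms}

Ordinals of the form $\omega^\nu$, including $1$, are called \emph{indecomposable}. Put $\ell 0=0$ and $\ell(\alpha+\omega^\nu)=\nu$. We use the functions $e^\xi$ and $\ell^\xi$ of \cite{FJ13a} only through the following properties; see \cite[Section~4]{FD14} or \cite[Section~2]{AF17}.

\begin{proposition}\label{hyp}\
\begin{enumerate}
\item $e^0$ and $\ell^0$ are the identity, $e^1\alpha=-1+\omega^\alpha$ and $\ell^1=\ell$. Moreover, $e^{\xi+\zeta}=e^\xi\circ e^\zeta$ and $\ell^{\xi+\zeta}=\ell^\zeta\circ\ell^\xi$.
\item $e^\xi$ is strictly increasing and continuous, and $e^\xi0=0$. The ordinal $\ell^\xi x$ is non-increasing in $\xi$.
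\item $\ell^\xi e^\xi\alpha=\alpha$, and $x<e^\xi\alpha$ implies $\ell^\xi x<\alpha$.
\item If $\delta>1$ is indecomposable, then $\ell^\zeta x=e^\delta\ell^\delta x$ for all sufficiently large $\zeta<\delta$.
\end{enumerate}
\end{proposition}

We call $(\ell^\xi x)_\xi$ the \emph{orbit} of $x$, and write $\ell^{-\xi}(A)$ for the preimage of $A$ under $\ell^\xi$. Some consequences of the proposition will be used without mention. If $\xi,x>0$, then $e^\xi x$ is infinite and indecomposable, and $\ell^\xi(\eta+x)=\ell^\xi x$. Since $e^\xi1$ is strictly increasing in $\xi$, every orbit reaches $0$. If $\delta$ is indecomposable and $\zeta<\delta$, then $\zeta+\delta=\delta$. Hence $\ell^\delta\circ\ell^\zeta=\ell^\delta$, and every value of $e^\delta$ is fixed by $e^\zeta$ and by $\ell^\zeta$.

\subsection{Icard's topologies}

Fix an $\varepsilon$-number $\Theta>\Lambda,\Omega$ such that $e^\xi\alpha<\Theta$ for all $\xi,\alpha<\Theta$. From now on ordinal variables range below $\Theta$. The choice of $\Theta$ will not affect the frames we define.

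Let $\cI_0$ be the topology of initial segments of $\Theta$. For $\lambda>0$, let $\cI_\lambda$ be generated by the sets $\{x:\ell^\xi x>\beta\}$, for $\xi<\lambda$, and their complements. These topologies are scattered and increase with $\lambda$, and $\cI_1$ is the interval topology. We write $\partial_\lambda$ for the derivative of $\cI_\lambda$. The modality $[\xi]$ will be interpreted by
\[
\vartheta_\xi:=\cI_{1+\xi},
\]
which for finite $\xi$ is the topology used in \cite{BW24}.

Fern\'andez-Duque \cite{FD14} proved that $\ell^\xi:(\Theta,\cI_{\xi+\zeta})\to(\Theta,\cI_\zeta)$ is a $d$-map, that is, a continuous open map with discrete fibres (see also \cite[Section~2]{Agu23}). Consequently, for every set $Y$,
\begin{equation}\label{dmap}
\partial_{\xi+\zeta}\,\ell^{-\xi}(Y)=\ell^{-\xi}(\partial_\zeta Y).
\end{equation}
For $\zeta=0$ and $Y\neq\emptyset$ this gives
\begin{equation}\label{rank}
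\partial_\lambda\,\ell^{-\lambda}(Y)=\{x:\ell^\lambda x>\min Y\}.
\end{equation}
So $\ell^\lambda$ is the rank function of $\cI_\lambda$: every neighborhood of $x$ contains points of each rank below $\ell^\lambda x$, and some punctured neighborhood contains only such points.

\section{Periodic sets of ordinals}

\subsection{Periods}

We follow \cite{BW24}. A set $A$ is \emph{ultimately periodic} in a limit ordinal $x$ if the characteristic function of $A$ on $x$, read as a transfinite word, has the form $uv^\kappa$ with $v$ nonempty and $\kappa$ a limit ordinal. It is \emph{hereditarily periodic} (h.p.) if it is ultimately periodic in every limit $x<\Theta$. The traces of h.p.\ sets on $\Omega$ form the algebra $\cH_0(\Omega)$ of \cite{BW24}.

An arithmetical form of this definition will be convenient. Write $y\bmod\pi$ for the unique $s<\pi$ such that $y=\pi\gamma+s$ for some $\gamma$. A \emph{modulus at $x$} is an ordinal $\pi=\omega^\nu k$ with $\nu<\ell x$ and $0<k<\omega$. In this case $x=\pi\kappa$ for a limit $\kappa$. A modulus $\pi$ is a \emph{period of $A$ at $x$} if, for all sufficiently large $y<x$, membership of $y$ in $A$ depends only on $y\bmod\pi$.

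\begin{lemma}\label{period}
For a set $A$ and a limit ordinal $x$ the following are equivalent:
\begin{enumerate}
\item $A$ is ultimately periodic in $x$;
\item $A$ has a period at $x$;
\item there are $\nu\leq\mu<\ell x$ and $0<k<\omega$ such that, for all sufficiently large $y<x$, membership of $y$ in $A$ depends only on $y\bmod\omega^\nu k$ and $\min(\ell y,\mu+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (ii) implies (i) and (iii).

Assume (i), with the word $uv^\kappa$. Lengthening $u$, we may suppose that $\kappa=\omega^\eta$ with $\eta>0$. Write $v=v_1v_2$ with $|v_1|=\omega^\nu k$ and $|v_2|<\omega^\nu$, so that $\ell x=\nu+\eta$. If $\eta>1$, the word is $uv^\omega$ followed by a power of $v^\omega$. As $|uv^\omega|$ is a multiple of $|v^\omega|=\omega^{\nu+1}$, the ordinal $\omega^{\nu+1}$ is a period. If $\eta=1$, the word is $uv_1(v_2v_1)^\omega$, where $|v_2v_1|=\omega^\nu k$ and $|uv_1|=\omega^{\nu+1}\gamma+\omega^\nu m$ for some $\gamma$ and $m<\omega$. For $m\leq j<\omega$ and $s<\omega^\nu$, the letter at $\omega^{\nu+1}\gamma+\omega^\nu j+s$ depends only on $j\bmod k$ and $s$. So $\omega^\nu k$ is a period.

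Assume (iii). If $\mu+1<\ell x$, both quantities are determined by $y\bmod\omega^{\mu+1}$, for $y>0$. If $\mu+1=\ell x$, then $\ell y\leq\mu$ for all large $y<x$, and both are determined by $y\bmod\omega^\mu k$. In either case (ii) holds.
\end{proof}

Any two moduli at $x$ have a common right multiple that is a modulus at $x$. So finitely many h.p.\ sets have a common period at $x$, and we recover the fact from \cite{BW24} that h.p.\ sets form a Boolean algebra. It contains all intervals. If $A$ is h.p., then so are $\alpha+A$ and $\{z:\alpha+z\in A\}$, since adding or deleting a proper initial segment of a word preserves ultimate periodicity.

\subsection{Derivatives of hereditarily periodic sets}

The next lemma refines the closure results of \cite{BW24} by keeping track of openness.

\begin{lemma}\label{hp}
Let $A$ be h.p.
\begin{enumerate}
\item For an arbitrary set $Y$, the set $B:=\partial_1(A\cap\ell^{-1}(Y))$ is h.p.\ and $\cI_2$-clopen.
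\item The set $A^\circ:=(A\setminus\partial_2\Theta)\cup\partial_2A$ is h.p.\ and $\cI_2$-clopen. Every point has a punctured $\cI_2$-neighborhood on which $A$ is constant and agrees with $A^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Non-limit ordinals are isolated, so it suffices to check the claims at a limit $x$. Let $\pi=\omega^\nu k$ be a period of $A$ at $x$. Choose a multiple $a<x$ of $\pi$ so large that the periodicity holds on $(a,x)$ and $\ell y<\ell x$ there. The interval $(a,x]$ is the disjoint union of the \emph{blocks} $(\pi\gamma,\pi\gamma+\pi]$, for $a\leq\pi\gamma<x$, and the set
\[
E:=\{y\in(a,x]:\ell y>\nu\}.
\]
Blocks are $\cI_1$-open. The translations between them preserve the order, the function $\ell$ and the set $A$, hence also $B$ and $A^\circ$. Thus for $y\in(a,x)\setminus E$, membership in $B$ and in $A^\circ$ depends only on $y\bmod\pi$. The set $E$ consists of multiples of $\pi$, so $A$ is constant on $E\setminus\{x\}$. Both $E$ and $E\setminus\{x\}$ are $\cI_2$-open.

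(ii) By the last two sentences, $A^\circ$ agrees with $A$ on $E\setminus\{x\}$, and $A^\circ$ is constant on $E$ unless $x$ is $\cI_2$-isolated. So $A^\circ$ is constant on an $\cI_2$-neighborhood of $x$. It is ultimately periodic in $x$ by Lemma~\ref{period}(iii) with $\mu=\nu$.

(i) If $A\cap\ell^{-1}(Y)$ meets some block, it meets all of them, and $E\subseteq B$. Otherwise it agrees on $(a,x)$ with $\emptyset$ or with $\ell^{-1}(Y\setminus[0,\nu])$, and \eqref{rank} applies. In every case, either $B\cap E$ is empty, and we put $\mu=\nu$, or
\[
B\cap E=\{y\in E:\ell y>\mu\}\quad\text{for some $\mu$ with }\nu\leq\mu<\ell x.
\]
So $B$ is constant on the $\cI_2$-neighborhood $\{y\in E:\ell y>\mu\}$ of $x$, and Lemma~\ref{period}(iii) applies again.
\end{proof}

\section{$\xi$-periodic sets}

\subsection{Entry times}

The \emph{entry time} of $x$ into $[0,\beta]$ is
\[
t_\beta(x):=\min\{\zeta:\ell^\zeta x\leq\beta\}.
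\]
By Proposition~\ref{hyp}, for all $\alpha$ and all indecomposable $\delta>1$,
\begin{gather}
t_\beta(x)\geq\alpha\ \Longrightarrow\ t_\beta(x)=\alpha+t_\beta(\ell^\alpha x),\label{shift}\\
t_\beta(x)\geq\delta\iff e^\delta\ell^\delta x>\beta.\label{late}
\end{gather}

\begin{lemma}\label{clopen}
The sets $\{t_\beta\geq\zeta\}$ and $\{t_\beta=\zeta\}$ are $\cI_{\zeta+1}$-clopen.
\end{lemma}

\begin{proof}
For every $\xi$, the set $\{t_\beta>\xi\}=\{x:\ell^\xi x>\beta\}$ is $\cI_{\xi+1}$-clopen. So only $\{t_\beta\geq\zeta\}$ with $\zeta$ a limit needs an argument. Write $\zeta=\alpha+\delta$ with $\delta>1$ indecomposable. By Proposition~\ref{hyp}(iv) for $\ell^\alpha x$, we have $t_\beta(x)\geq\zeta$ iff $e^\delta\ell^\zeta x>\beta$. This means $\ell^\zeta x>\gamma$, where $\gamma$ is the largest ordinal with $e^\delta\gamma\leq\beta$.
\end{proof}

\begin{definition}
An \emph{entry set} is a set of the form
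\[
K(\beta,\gamma,B):=\{x:t_\beta(x)=t_\gamma(x)\in B\},\qquad B\text{ h.p.}
\]
For $\lambda>0$, let $\cA_\lambda$ be the Boolean algebra generated by the sets $\ell^{-\xi}(A)$, with $\xi<\lambda$ and $A$ h.p., and the entry sets $K(\beta,\gamma,B)$ with $B\subseteq\lambda$. The members of $\cH_\xi:=\cA_{1+\xi}$ are called \emph{$\xi$-periodic}. Put $\cH_{<\Lambda}:=\bigcup_{\xi<\Lambda}\cH_\xi$. The \emph{periodic frame} on $\Omega$ is
\[
\fP_\Lambda(\Omega):=\bigl(\Omega,\ (\vartheta_\xi)_{\xi<\Lambda},\ \{X\cap\Omega:X\in\cH_{<\Lambda}\}\bigr).
\]
\end{definition}

For finite $j$, the condition $t_\beta(x)=j$ says that $\ell^jx\leq\beta$ and $\ell^ix>\beta$ for all $i<j$. Hence entry sets add nothing to $\cH_n$ for $n<\omega$, and our $n$-periodic sets are those of \cite{BW24}. Also, by induction on the length, the word of a bounded h.p.\ set is built from letters by finitely many concatenations and powers. So the frame has a countable algebra when $\Lambda$ and $\Omega$ are countable.

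\begin{example}\label{even}
The $\omega$-periodic set $K(0,0,\{2j:j<\omega\})$ contains every other term of the sequence $1,\omega,\omega^\omega,\dots$, which converges to $\varepsilon_0$ in $\vartheta_\omega$.
\end{example}

\begin{lemma}\label{lift}
If $X\in\cA_\lambda$, then $\ell^{-\alpha}(X)\in\cA_{\alpha+\lambda}$.
\end{lemma}

\begin{proof}
We check the generators. First, $\ell^{-\alpha}(\ell^{-\xi}(A))=\ell^{-(\alpha+\xi)}(A)$. This also covers $K(\beta,\gamma,\{0\})$, which is an interval. If $0\notin B$, then $\ell^{-\alpha}(K(\beta,\gamma,B))=K(\beta,\gamma,\alpha+B)$ by \eqref{shift}.
\end{proof}

\subsection{Indecomposable levels}

When an indecomposable $\delta>1$ is fixed, we write $x^*:=e^\delta\ell^\delta x$. This is the eventual value of the orbit of $x$ before time $\delta$.

\begin{lemma}[recurrence]\label{rec}
Let $\delta>1$ be indecomposable, and let $S$ be a cofinal subset of $\delta$. Suppose that the sets $Z$ and $Z'\subseteq(\beta,\Theta)$ satisfy:
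\begin{enumerate}
\item if $z\in Z'$, then $\eta+z\in Z'$ for every $\eta$;
\item if $\zeta\in S$ and $\ell^\zeta y>\beta$, then $y\in Z$ iff $\ell^\zeta y\in Z'$.
\end{enumerate}
Then for every $x$ with $x^*>\beta$, we have $x\in\partial_\delta Z$ iff $Z'$ has an element below $x^*$.
\end{lemma}

\begin{proof}
Take $\zeta\in S$ with $\ell^\zeta x=x^*$; we also have $\ell^\zeta x^*=x^*$. Both $x$ and $x^*$ lie in the $\cI_\delta$-open set $\{y:\ell^\zeta y>\beta\}$, on which $Z$ agrees with $\ell^{-\zeta}(Z')$. Since $\zeta+\delta=\delta$, formula \eqref{dmap} yields
\[
x\in\partial_\delta Z\iff x^*\in\partial_\delta Z'\iff x^*\in\partial_\delta Z.
\]
If these conditions hold, then $Z'$ has an element below $x^*$, because $[0,x^*]$ is open.

Conversely, let $z\in Z'$ and $z<x^*$. As $\ell^\xi x^*=x^*$ for all $\xi<\delta$ and orbits are non-increasing, every $\cI_\delta$-neighborhood of $x^*$ contains a set
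\[
V=\{y\leq x^*:\ell^\xi y>\eta\},\qquad \xi\in S,\ \eta<x^*.
\]
Since $z>0$ and $x^*$ is indecomposable, $\eta<\eta+z<x^*$. Put $y:=e^\xi(\eta+z)$. Then $y<e^\xi x^*=x^*$ and $\ell^\xi y=\eta+z\in Z'$. So $y\in V\cap Z$, which proves $x^*\in\partial_\delta Z$.
\end{proof}

Let $\cB_1$ be the algebra of h.p.\ sets. For indecomposable $\delta>1$, let $\cB_\delta$ be the Boolean algebra generated by the entry sets $K(\beta,\gamma,B)$ with $B\subseteq\delta$. In both cases $\cB_\delta$ is contained in $\cA_\delta$ and contains all entry sets with $B\subseteq\delta$.

\begin{lemma}\label{step}
Let $\delta$ be indecomposable and $P\in\cB_\delta$.
\begin{enumerate}
\item For an arbitrary set $Y$, the set $\partial_\delta(P\cap\ell^{-\delta}(Y))$ belongs to $\cB_\delta$ and is $\cI_{\delta+1}$-clopen.
\item There is an $\cI_{\delta+1}$-clopen $P^\circ\in\cB_\delta$ with $\partial_{\delta+1}(P\mathbin{\triangle}P^\circ)=\emptyset$.
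\end{enumerate}
\end{lemma}

\begin{proof}
For $\delta=1$ this is Lemma~\ref{hp}. Let $\delta>1$. By Lemma~\ref{clopen} each function $\min(t_\beta,\delta)$ is locally constant in $\cI_{\delta+1}$, so all members of $\cB_\delta$ are $\cI_{\delta+1}$-clopen. Hence we can take $P^\circ=P$, and it remains to prove that $D:=\partial_\delta(P\cap\ell^{-\delta}(Y))$ is in $\cB_\delta$.

Write $P$ as a Boolean combination of sets $K_i=K(\beta_i,\gamma_i,B_i)$, $i<m$, with $B_i\subseteq\delta$. Let $F$ consist of $0$ and all the $\beta_i,\gamma_i$. By \eqref{late}, for every $\alpha$,
\begin{equation}\label{tail}
\{x:x^*>\alpha\}=\Theta\setminus K(\alpha,\alpha,\delta)\in\cB_\delta .
\end{equation}
The $K_i$ and the sets \eqref{tail} with $\alpha\in F$ generate a finite subalgebra of $\cB_\delta$. It suffices to show that $G\cap D\in\cB_\delta$ for each of its atoms $G$.

The set $F_0:=\{\alpha\in F:\alpha<x^*\}$ is the same for all $x\in G$. If it is empty, then $\ell^\delta x=0$ on $G$, so the points of $G$ are isolated and $G\cap D=\emptyset$. Otherwise put $\beta:=\max F_0$ and $I:=\{i:\beta_i,\gamma_i\in F_0\}$.

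Let $x\in G$ and $i\notin I$, say $\beta_i\notin F_0$. Then $\zeta:=t_{\beta_i}(x)<\delta$. The sets $\{t_{\beta_i}=\zeta\}$ and $\{t_{\gamma_i}=\zeta\}$ are $\cI_\delta$-clopen, so $K_i$ is constant on an $\cI_\delta$-neighborhood of $x$. In the expression for $P$, replace each $K_i$ with $i\notin I$ by $\Theta$ if $G\subseteq K_i$, and by $\emptyset$ otherwise. Call the result $P_G$, and put $Z:=P_G\cap\ell^{-\delta}(Y)$. Then $G\cap D=G\cap\partial_\delta Z$.

Let $\pi$ be a common period of the sets $B_i$ at $\delta$, and let $S$ consist of all sufficiently large multiples of $\pi$ below $\delta$. For $\zeta\in S$ and $\eta<\delta$ we have $\zeta+\eta<\delta$ and $(\zeta+\eta)\bmod\pi=\eta\bmod\pi$. Therefore $B_i':=\{\eta:\zeta+\eta\in B_i\}$ does not depend on $\zeta\in S$. Let $P_G'$ result from the expression for $P_G$ by replacing each $B_i$ with $B_i'$, and put
\[
Z':=P_G'\cap\ell^{-\delta}(Y)\cap(\beta,\Theta).
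\]
For $z>\beta$, the orbits of $z$ and $\eta+z$ both start above $\beta$ and coincide afterwards. This gives hypothesis (i) of Lemma~\ref{rec}. Hypothesis (ii) follows from \eqref{shift} and $\ell^\delta\circ\ell^\zeta=\ell^\delta$. Hence $G\cap D$ is either empty or equal to $G\cap\{x:x^*>\min Z'\}$, which is in $\cB_\delta$ by \eqref{tail}.
\end{proof}

\subsection{Soundness}

We reduce an arbitrary level to indecomposable ones by cutting the orbit into finitely many pieces.

\begin{lemma}\label{dec}
Let $X\in\cA_\mu$ for some $\mu$, and let $\lambda>0$. There are $0=\xi_0<\dots<\xi_{m+1}=\lambda$, with $\xi_{i+1}=\xi_i+\delta_i$ and each $\delta_i$ indecomposable, such that $X$ is a finite union of sets
\begin{equation}\label{nf}
\bigcap_{i\leq m}\ell^{-\xi_i}(P_i)\ \cap\ \ell^{-\lambda}(Y),\qquad P_i\in\cB_{\delta_i},\ Y\subseteq\Theta.
\end{equation}
\end{lemma}

\begin{proof}
Express $X$ through finitely many generators. For each generator $\ell^{-\xi}(A)$ with $\xi<\lambda$, include $\xi$ and $\xi+1$ among the $\xi_i$. Using Cantor normal forms, insert further points to make all the differences indecomposable. The finite unions of sets \eqref{nf} form a Boolean algebra $\cD$. It contains the generators $\ell^{-\xi}(A)$ of $X$: by construction if $\xi<\lambda$, and because they have the form $\ell^{-\lambda}(Y)$ if $\xi\geq\lambda$.

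By \eqref{shift} we have $\{t_\beta\geq\xi_{i+1}\}=\{t_\beta\geq\xi_i\}\setminus\ell^{-\xi_i}(K(\beta,\beta,\delta_i))$. So all the sets $\{t_\beta\geq\xi_i\}$ are in $\cD$. Again by \eqref{shift},
\[
K(\beta,\gamma,B)=\bigcup_{i\leq m+1}\Bigl(\{t_\beta\geq\xi_i\}\cap\{t_\gamma\geq\xi_i\}\cap\ell^{-\xi_i}(K(\beta,\gamma,B_i))\Bigr),
\]
where $B_i=\{\eta<\delta_i:\xi_i+\eta\in B\}$ for $i\leq m$ and $B_{m+1}=\{\eta:\lambda+\eta\in B\}$. Thus $\cD$ contains all entry sets, and $X\in\cD$.
\end{proof}

\begin{theorem}\label{sound}
If $X\in\cA_\mu$ and $\lambda>0$, then $\partial_\lambda X$ belongs to $\cA_\lambda$ and is $\cI_{\lambda+1}$-clopen. Consequently, every $\fP_\Lambda(\Omega)$ is a $\GLP_\Lambda$-ambience.
\end{theorem}

\begin{proof}
Derivatives commute with finite unions, so we may assume that $X$ has the form \eqref{nf}. Let $i<m$, so that $\xi_i+\delta_i+1\leq\lambda$. By Lemma~\ref{step}(ii) and \eqref{dmap}, the set $\ell^{-\xi_i}(P_i\mathbin{\triangle}P_i^\circ)$ has no limit points in $\cI_{\xi_i+\delta_i+1}$, hence none in $\cI_\lambda$. So replacing $P_i$ by $P_i^\circ$ does not change $\partial_\lambda X$. The sets $\ell^{-\xi_i}(P_i^\circ)$ are $\cI_\lambda$-clopen by continuity, and can be moved outside the derivative. Applying \eqref{dmap} to what remains, we obtain
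\[
\partial_\lambda X=\bigcap_{i<m}\ell^{-\xi_i}(P_i^\circ)\ \cap\ \ell^{-\xi_m}\bigl(\partial_{\delta_m}(P_m\cap\ell^{-\delta_m}(Y))\bigr).
\]
Each factor is in $\cA_\lambda$ by Lemmas~\ref{step} and~\ref{lift}. Each is $\cI_{\lambda+1}$-clopen by Lemma~\ref{step} and continuity.

For the second claim, $\Omega$ is open in all the topologies, so in $\fP_\Lambda(\Omega)$ we have $d_\xi(X\cap\Omega)=\Omega\cap\partial_{1+\xi}X$.
\end{proof}

\section{$J_n$-trees and morphisms}

This section restates results of \cite{Bek10,BG13} in the form we need.

A \emph{$J_{-1}$-tree} is a single node, its root. A \emph{$J_n$-tree} is a finite Kripke frame $(T,R_0,\dots,R_n)$ partitioned into \emph{sheets} so that:
\begin{enumerate}
\item the sheets form a tree under a strict order $\prec$ with a least element;
\item for $u$ in a sheet $P$ and $v$ in a sheet $Q$, we have $uR_0v$ iff $P\prec Q$;
\item $R_1,\dots,R_n$ relate only nodes of the same sheet, and make every sheet a $J_{n-1}$-tree.
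\end{enumerate}
The root of a sheet $P$ is denoted $r_P$. The \emph{root} $r$ of $T$ is the root of the least sheet. Put $R_i(w):=\{v:wR_iv\}$ and $R_i^*(w):=\bigcup_{j\geq i}R_j(w)$. By induction on $n$, $R_0^*(r)=T\setminus\{r\}$.

\begin{proposition}[\cite{Bek10}]\label{J}
If $\GLP_{n+1}\nvdash\phi$, there is a Kripke model on a $J_n$-tree in which $\phi$ fails at the root, and $[i]\psi\to[j]\psi$ holds at all nodes whenever $[i]\psi$ is a subformula of $\phi$ and $i<j\leq n$.
\end{proposition}

Indeed, it is shown in \cite{Bek10} that a subsystem $\mathrm J_n$ of $\GLP_{n+1}$ is complete for $J_n$-trees. Let $M$ be the conjunction of the implications above. It is a theorem of $\GLP_{n+1}$, so $\mathrm J_n\nvdash M\wedge\bigwedge_{i\leq n}[i]M\to\phi$. Take the submodel generated by a node refuting this formula.

The next definition retains just the part of the notion of $J_n$-morphism \cite{BG13} that is needed to transfer truth.

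\begin{definition}
Let $\vec\lambda=(\lambda_0,\dots,\lambda_n)$ with $0<\lambda_0<\dots<\lambda_n$. Let $U$ be $\cI_{\lambda_0}$-open and $T$ a $J_n$-tree. For $f:U\to T$ put
\[
N_i(x):=\{v\in T:x\in\partial_{\lambda_i}f^{-1}(v)\}.
\]
We call $f$ a \emph{$\vec\lambda$-morphism} if for all $x\in U$ and $i\leq n$ there is $w\in T$ with
\begin{equation}\label{mor}
R_i(f(x))=R_i(w)\subseteq N_i(x)\subseteq R_i^*(w).
\end{equation}
\end{definition}

The restriction of a $\vec\lambda$-morphism to an $\cI_{\lambda_0}$-open set is again one. A $\vec\lambda$-morphism that takes the value $r$ is onto, since $R_0^*(r)=T\setminus\{r\}$.

\begin{lemma}\label{truth}
Take a model on $T$ as in Proposition~\ref{J} and a $\vec\lambda$-morphism $f:U\to T$. Interpret $\la i\ra$ by $\partial_{\lambda_i}$, and each variable by the preimage of its value in $T$. Then a subformula of $\phi$ holds at $x\in U$ iff it holds at $f(x)$.
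\end{lemma}

\begin{proof}
We use induction on the subformula; only $[i]\psi$ needs attention. Since $U$ is open and $T$ is finite, the induction hypothesis shows that $[i]\psi$ holds at $x$ iff $\psi$ holds throughout $N_i(x)$. In that case $\psi$ holds throughout $R_i(f(x))$. Conversely, suppose that $[i]\psi$ holds at $f(x)$. Then it holds at the node $w$ of \eqref{mor}, and so does $[j]\psi$ for each $j\geq i$. Thus $\psi$ holds throughout $R_i^*(w)\supseteq N_i(x)$.
\end{proof}

\section{Covering lemma}

To cover a branching tree we must divide the points of small rank into open sets of prescribed heights, one for each branch.

\begin{lemma}\label{part}
Let $\lambda>0$, $0<k<\omega$, and let $b_0,\dots,b_{k-1}$ be ordinals of which $b_0$ is the largest. The set $\{x:\ell^\lambda x\leq b_0\}$ has a partition into $\cI_\lambda$-open sets $C_0,\dots,C_{k-1}\in\cA_\lambda$ such that, for each $i<k$:
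\begin{enumerate}
\item $\ell^\lambda x\leq b_i$ for all $x\in C_i$;
\item if $\ell^\lambda x>b_0$, then $x\in\partial_\lambda(C_i\cap\ell^{-\lambda}\{b_i\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=\alpha+\delta$ with $\delta$ indecomposable. By continuity, \eqref{dmap} and Lemma~\ref{lift}, the preimage under $\ell^\alpha$ of a partition for $\delta$ is a partition for $\lambda$. So we assume $\lambda=\delta$.

\medskip
\textsc{Case 1:} $\delta=1$. Put $\beta:=b_0$. The nonzero points of rank at most $\beta$ are partitioned by the clopen intervals $(\omega^\beta\eta,\omega^\beta(\eta+1)]$. For $0<i<k$ let
\[
C_i:=\bigcup\{(\omega^\beta\eta,\ \omega^\beta\eta+\omega^{b_i}]:\eta\bmod k=i\},
\]
and let $C_0$ consist of the remaining points of rank at most $\beta$. These sets are open and satisfy (i). For each $i<k$, the points $\omega^\beta\eta+\omega^{b_i}$ with $\eta\bmod k=i$ lie in $C_i$, have rank $b_i$, and are cofinal in every $x$ with $\ell x>\beta$. This proves (ii).

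If $x$ is a limit and $\ell x\leq\beta$, each $C_i$ is constant near $x$. If $\ell x>\beta$, each $C_i$ satisfies Lemma~\ref{period}(iii) with $\nu=\mu=\beta$. So the $C_i$ are h.p.

\medskip
\textsc{Case 2:} $\delta>1$. Put $c_i:=e^\delta b_i$ and $c:=c_0$. By \eqref{late}, $t_{c_i}(x)<\delta$ iff $\ell^\delta x\leq b_i$. The sets $B_i:=\{\zeta<\delta:\zeta\bmod k=i\}$ are h.p. Define
\[
K_i:=K(c,c_i,B_i),\qquad C_i:=K_i\ \ (i>0),\qquad C_0:=K(c,c,\delta)\setminus\bigcup_{i>0}K_i .
\]
This partition lies in $\cA_\delta$ and satisfies (i), and $K_0\subseteq C_0$. By Lemma~\ref{clopen}, $C_i\cap\{t_c=\zeta\}$ is $\cI_\delta$-clopen for each $\zeta<\delta$. So $C_i$ is open.

For (ii), let $\ell^\delta x>b_0$, so that $x^*>c$. The hypotheses of Lemma~\ref{rec} hold for
\[
\beta=c,\qquad S=B_0,\qquad Z=K_i\cap\ell^{-\delta}\{b_i\},\qquad Z'=Z\cap(c,\Theta),
\]
just as in the proof of Lemma~\ref{step}. It remains to find an element of $Z'$ below $x^*$. Put $w:=c+1+c_i$. Then $c<w<x^*$ and $\ell w=c_i$. Choose $j<\omega$ with $(j+1)\bmod k=i$, and put $z:=e^jw<e^jx^*=x^*$. The orbit of $z$ stays above $c$ up to and including time $j$, and equals $c_i$ at time $j+1$. Hence $z\in K_i$ and $\ell^\delta z=\ell^\delta c_i=b_i$, so $z\in Z'$.
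\end{proof}

\begin{lemma}[covering]\label{cover}
Let $T$ be a $J_n$-tree with root $r$, and let $0<\lambda_0<\dots<\lambda_n=\lambda_0+\kappa$. There are $b<e^{\kappa+1}1$ and a $\vec\lambda$-morphism
\[
f:\{x:\ell^{\lambda_0}x\leq b\}\to T
\]
such that $f^{-1}(r)=\ell^{-\lambda_0}\{b\}$ and $f^{-1}(v)\in\cA_{\lambda_n}$ for all $v\in T$.
\end{lemma}

\begin{proof}
We argue by induction on $n\geq0$. Write $\rho:=\ell^{\lambda_0}$ and $\lambda_i=\lambda_0+\lambda_i'$, and let $\vec\lambda':=(\lambda_1',\dots,\lambda_n')$. The immediate $\prec$-successors of a sheet are its \emph{children}.

First we assign to each sheet $P$ an interval $[a_P,b_P]$ and a surjection $h_P:[a_P,b_P]\to P$ with $h_P^{-1}(r_P)=\{b_P\}$, starting from the leaves. Let $a_P:=0$ if $P$ has no children. Otherwise let $a_P:=\max_Qb_Q+1$, where $Q$ ranges over the children. If $n=0$, then $P$ is a single node and we put $b_P:=a_P$.

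If $n>0$, write $\kappa=\lambda_1'+\kappa'$. The induction hypothesis for $P$ and $\vec\lambda'$ gives $b'<e^{\kappa'+1}1$ and a morphism $f'$. Put $\mu:=e^{\lambda_1'}b'<e^{\kappa+1}1$ and $b_P:=a_P+\mu$. Since $a_P$ is not a limit, $[a_P,b_P]$ is $\cI_1$-open, and $\ell^{\lambda_1'}(a_P+z)=\ell^{\lambda_1'}z$ for all $z$, including $z=0$. By Proposition~\ref{hyp}(iii), this value is less than $b'$ for $z<\mu$ and equals $b'$ for $z=\mu$. So the restriction $h_P$ of $f'$ to $[a_P,b_P]$ is a $\vec\lambda'$-morphism with $h_P^{-1}(r_P)=\{b_P\}$. It is onto, and its fibres are in $\cA_\kappa$.

All $b_P$ are below the infinite indecomposable ordinal $e^{\kappa+1}1$. Let $O$ be the least sheet and $b:=b_O$.

Next we define $\cI_{\lambda_0}$-open sets $U_P\in\cA_{\lambda_0}$ on which $\rho\leq b_P$, starting from $O$. Put $U_O:=\{\rho\leq b\}$; it is in $\cA_{\lambda_0}$ by Lemma~\ref{part} with $k=1$. If $P$ has children, apply Lemma~\ref{part} to $\lambda_0$ and their ordinals $b_Q$. This partitions $\{\rho<a_P\}$ into sets $C_Q$, and we put $U_Q:=U_P\cap C_Q$. For every sheet $P$ let
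\[
L_P:=U_P\cap\rho^{-1}[a_P,b_P].
\]
Then $U_P$ is the disjoint union of $L_P$ and the sets $U_Q$ for the children $Q$ of $P$. Hence $L_P\in\cA_{\lambda_0}$, and $U_P$ is the disjoint union of all $L_Q$ with $Q\succeq P$. Define
\[
f(x):=h_P(\rho x)\qquad\text{for }x\in L_P.
\]
Clearly $f^{-1}(r)=\rho^{-1}\{b\}$. For $v\in P$, the set $f^{-1}(v)$ is $L_P$ if $n=0$, and $L_P\cap\rho^{-1}(h_P^{-1}(v))$ if $n>0$. By Lemma~\ref{lift} it is in $\cA_{\lambda_n}$. It remains to verify \eqref{mor} at a point $x\in L_P$.

\medskip
\textsc{Claim 1:} \eqref{mor} holds for $i>0$.

By the continuity of $\rho$, the set $L_P$ is $\cI_{\lambda_0+1}$-open, hence $\cI_{\lambda_i}$-open. On it $f=h_P\circ\rho$. By \eqref{dmap}, $x\in\partial_{\lambda_i}f^{-1}(v)$ iff $\rho x\in\partial_{\lambda_i'}h_P^{-1}(v)$. Since $R_1,\dots,R_n$ do not leave $P$, the claim follows from \eqref{mor} for $h_P$ at $\rho x$.

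\medskip
\textsc{Claim 2:} $N_0(x)\subseteq R_0^*(r_P)$.

Some punctured $\cI_{\lambda_0}$-neighborhood of $x$ lies in $U_P$ and consists of points $y$ with $\rho y<\rho x\leq b_P$. It is mapped into $\bigl(\bigcup_{Q\succeq P}Q\bigr)\setminus\{r_P\}=R_0^*(r_P)$.

\medskip
\textsc{Claim 3:} $N_0(x)$ contains every sheet above $P$.

We use induction on $P$, starting from the leaves. Let $V\subseteq U_P$ be an $\cI_{\lambda_0}$-open neighborhood of $x$, and let $Q$ be a child of $P$. As $\rho x\geq a_P$, Lemma~\ref{part}(ii) gives $y\in V\cap C_Q$ with $\rho y=b_Q$. Thus $y\in L_Q$. By the induction hypothesis for $y$, the image $f(V)$ contains all sheets above $Q$. The neighborhood $V\cap U_Q$ of $y$ has points of every rank in $[a_Q,b_Q]$. They lie in $L_Q$ and $h_Q$ is onto, so $f(V)$ also contains $Q$. None of these values is taken at $x$, since $f(x)\in P$.

\medskip
Finally, $R_0(f(x))=R_0(r_P)$ is the union of the sheets above $P$. So Claims 2 and 3 give \eqref{mor} for $i=0$, with $w=r_P$.
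\end{proof}

\section{Completeness}

We evaluate formulas on $\Theta$, reading $\la\xi\ra$ as $\partial_{1+\xi}$. Since $\Omega$ is open, truth at a point of $\Omega$ is the same as in $\fP_\Lambda(\Omega)$ under the restricted valuation.

\begin{proposition}\label{counter}
If $\GLP_\Lambda\nvdash\phi$, there are $b<e^\Lambda1$ and a valuation in $\cH_{<\Lambda}$ under which $\phi$ fails at every $x$ with $\ell x=b$.
\end{proposition}

\begin{proof}
Let $0=\xi_0<\dots<\xi_n<\Lambda$ include the modalities of $\phi$, and let $\phi'$ result from $\phi$ by renaming each $[\xi_i]$ as $[i]$. The inverse renaming preserves derivations, so $\GLP_{n+1}\nvdash\phi'$. Take the model given by Proposition~\ref{J}, and apply Lemma~\ref{cover} with $\lambda_i=1+\xi_i$. Then $\lambda_0=1$ and $\kappa=\xi_n$, so $b<e^{\xi_n+1}1\leq e^\Lambda1$. Lemma~\ref{truth} provides the required valuation, with values in $\cH_{\xi_n}$.
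\end{proof}

For small $\Omega$ we also need to express ranks by variable-free formulas. This is familiar from the study of the variable-free fragment \cite{Ica11,FJ13b}; we give a direct construction.

\begin{lemma}\label{sigma}
If $\alpha<e^\kappa1$, then for each $\xi$ there is a variable-free formula $\sigma^\xi_\alpha$, with modalities in $[\xi,\xi+\kappa)$, whose value is $\{x:\ell^{1+\xi}x\geq\alpha\}$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, for all $\xi$ and $\kappa$. Note that $\alpha>0$ implies $\kappa>0$. Put $\sigma^\xi_0:=\top$ and $\sigma^\xi_{\alpha+1}:=\la\xi\ra\sigma^\xi_\alpha$; the latter is correct by \eqref{rank}.

Let $\alpha$ be a limit, and let $\eta$ be least such that $\gamma:=\ell^\eta\alpha<\alpha$. The ordinals $\zeta$ with $\ell^\zeta\alpha=\alpha$ are closed under addition, so $\eta$ is indecomposable. We have $\gamma>0$ and $\alpha=\beta+e^\eta\gamma$ for some $\beta<\alpha$. For $\eta=1$ this is the definition of $\ell$, and for $\eta>1$ it holds with $\beta=0$ by Proposition~\ref{hyp}(iv). By Proposition~\ref{hyp}(iii), $\alpha$ is the least element of
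\[
Y:=\{z>\beta:\ell^\eta z\geq\gamma\}.
\]
Since $\ell^\kappa\alpha=0<\gamma$, we can write $\kappa=\eta+\kappa'$, and then $\gamma<e^{\kappa'}1$. The formula $\theta:=\la\xi\ra\sigma^\xi_\beta\wedge\sigma^{\xi+\eta}_\gamma$ has its modalities in $[\xi,\xi+\kappa)$, and its value is $\ell^{-(1+\xi)}(Y)$. By \eqref{rank} we can put $\sigma^\xi_\alpha:=\theta\vee\la\xi\ra\theta$.
\end{proof}

Write $\sigma_\alpha:=\sigma_\alpha^0$. For $\alpha<e^\Lambda1$ it is a formula of $\GLP_\Lambda$. Let $\rk(\Omega)$ be the least $\alpha$ with $e^1\alpha\geq\Omega$. By Proposition~\ref{hyp}(iii), $\{\ell x:x<\Omega\}=\rk(\Omega)$, so this is the Cantor--Bendixson rank of $\Omega$ in the interval topology.

\begin{theorem}\label{main}
Let $\Lambda,\Omega>0$ be arbitrary ordinals.
\begin{enumerate}
\item If $\Omega\geq e^{1+\Lambda}1$, then $\Log(\fP_\Lambda(\Omega))=\GLP_\Lambda$.
\item If $\Omega<e^{1+\Lambda}1$, then $\rk(\Omega)<e^\Lambda1$ and
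\[
\Log(\fP_\Lambda(\Omega))=\{\phi:\GLP_\Lambda\vdash\neg\sigma_{\rk(\Omega)}\to\phi\}\supsetneq\GLP_\Lambda .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{sound} the logic always contains $\GLP_\Lambda$.

(i) By Proposition~\ref{counter}, an unprovable formula can be refuted at a point $e^1b$ with $b<e^\Lambda1$. This point is below $e^1e^\Lambda1\leq\Omega$.

(ii) Put $\alpha:=\rk(\Omega)$. Since $e^\Lambda1$ is a limit and $e^1$ is continuous, $\alpha<e^\Lambda1$. By Lemma~\ref{sigma}, $\neg\sigma_\alpha$ is valid in $\fP_\Lambda(\Omega)$, and hence so is every formula it provably implies. It is not a theorem of $\GLP_\Lambda$, since it fails at the point $e^1\alpha$ of a larger periodic frame.

Conversely, let $\GLP_\Lambda\nvdash\neg\sigma_\alpha\to\phi$. Proposition~\ref{counter} gives $b$ and a valuation making $\neg\sigma_\alpha\wedge\neg\phi$ true at $e^1b$. Then $b<\alpha$ by Lemma~\ref{sigma}. So $e^1b<\Omega$, and $\phi$ is refuted in $\fP_\Lambda(\Omega)$.
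\end{proof}

For $\Lambda=\omega$, part (i) is the theorem of \cite{BW24} for $\GLP$. For the modalities $[0],\dots,[n]$ the exact bound is $e^{n+2}1$, which is the tower $\omega_{n+2}$ in the notation of that paper.\footnote{This agrees with the covering lemma of \cite{BW24}. The bound $\omega_{n+1}$ printed in Theorem~2(i) there should read $\omega_{n+2}$.} No other choice of topologies or admissible sets can refute a formula at a smaller rank:

\begin{corollary}
If $\cX$ is a $\GLP_\Lambda$-ambience in which every point has $\tau_0$-rank below $\rk(\Omega)$, then $\Log(\fP_\Lambda(\Omega))\subseteq\Log(\cX)$.
\end{corollary}

\begin{proof}
Only case (ii) of the theorem needs an argument. By Lemma~\ref{sigma} and Theorem~\ref{main}(i), $\GLP_\Lambda\vdash\sigma_\alpha\to\la0\ra\sigma_\beta$ whenever $\beta<\alpha<e^\Lambda1$. By induction on $\alpha$, a point of $\cX$ satisfying $\sigma_\alpha$ has $\tau_0$-rank at least $\alpha$. So $\neg\sigma_{\rk(\Omega)}$ is valid in $\cX$.
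\end{proof}

We end with two limits of the theorem. First, entry sets cannot be omitted.

\begin{proposition}\label{naive}
Let $\Lambda>\omega$. The formula $[\omega][\omega]\bot\to[\omega]p\vee[\omega]\neg p$ is not a theorem of $\GLP_\Lambda$. However, it is true everywhere if $p$ is interpreted by a Boolean combination of sets $\ell^{-\xi}(A)$ with $A$ h.p.
\end{proposition}

\begin{proof}
The antecedent holds at $x$ iff $\ell^\omega x\leq1$. So the set of Example~\ref{even} refutes the formula at $\varepsilon_0=e^\omega1$, and the formula is unprovable by Theorem~\ref{sound}.

Now let $\ell^\omega x\leq1$. It suffices to show that each $\ell^{-\xi}(A)$ is constant on a punctured $\cI_\omega$-neighborhood of $x$. For $\xi\geq\omega$, the function $\ell^\xi$ vanishes on such a neighborhood. For $\xi<\omega$, Lemma~\ref{hp}(ii) and \eqref{dmap} show that no point is an $\cI_{\xi+2}$-limit point of both $\ell^{-\xi}(A)$ and its complement.
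\end{proof}

Second, completeness cannot be improved to strong completeness on these topologies, whatever algebra is chosen. Compare \cite{AS26}, where strong completeness is refuted for Beklemishev--Gabelaia spaces. We adapt the standard counterexample to strong Kripke completeness of $\GL$.

\begin{proposition}
Let $\Lambda\geq2$. The set
\[
\Gamma:=\{\sigma_\omega,\ \neg\sigma_{\omega+1},\ \la0\ra p_0\}\cup\{[0](p_i\to\la0\ra p_{i+1}):i<\omega\}
\]
is consistent with $\GLP_\Lambda$, but is not satisfiable in any $\GLP_\Lambda$-ambience of the form $(\Omega,(\vartheta_\xi)_{\xi<\Lambda},\cA)$.
\end{proposition}

\begin{proof}
Any finite part of $\Gamma$ holds at $\omega^\omega$ if we take $m$ large and interpret $p_i$ by $\ell^{-1}\{m-i\}$ for $i\leq m$. So $\Gamma$ is consistent.

Suppose that $\Gamma$ holds at a point $x$ of such an ambience. Then $\ell x=\omega$. The value of $\la0\ra p_0$ is $\cI_2$-open, so for some $m<\omega$ it contains all sufficiently large $y<x$ with $\ell y=m$. The implications $p_i\to\la0\ra p_{i+1}$, for $i<m$, hold throughout some interval $(a,x)$. A large $y\in(a,x)$ with $\ell y=m$ therefore satisfies $\la0\ra^{m+1}p_m$, which requires $\ell y>m$. This is a contradiction.
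\end{proof}

\end{document}
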